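\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\sM}{\mathsf M}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\opn}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\begin{document}
\title[Optimal rate of universality]{The optimal rate of universality for regularized regression in high dimensions}
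\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Shen proved that the minimum of a regularized regression cost over an arbitrary $\ell_\infty$-bounded set changes by roughly $n^{-1/6}$ at most when a design with independent entries is replaced by a Gaussian one. We show that the correct exponent is $1/2$. For Lipschitz losses whose second derivative is bounded above, and designs with more than five moments, the error is $O(Ln^{-1/2}\log n)$ over any set with $\ell_\infty$ radius $L$ and Euclidean radius $O(\sqrt n)$. This is sharp up to the logarithm, in both $n$ and $L$. The penalty is arbitrary. The same rate holds, up to logarithms, for the square loss with light-tailed noise.

For the square loss we also remove the $\ell_\infty$ constraint. Universality then holds over every subset of a Euclidean ball of radius $O(\sqrt n)$, for all uniformly square integrable designs and errors, and at rate $n^{-1/4}\log n$ for sub-Gaussian ones. The main new tool is a variance inequality for random matrices of rank one.
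\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
In the linear model $Y=A\mu_0+\xi$ with $m$ observations and $n\asymp m$ unknowns, the error $\hat w_A=\hat\mu_A-\mu_0$ of a regularized regression estimator minimizes
\begin{equation}\label{eq:H}
H(w,A,\xi)\equiv\frac1m\sum_{i=1}^m\psi_0\big((Aw)_i-\xi_i\big)+\mathsf f(\mu_0+w),
\end{equation}
where $\psi_0$ is a loss and $\mathsf f:\R^n\to[0,\infty)$ is a penalty. For $\cS\subset\R^n$, put
\[
\Phi_\cS(A,\xi)\equiv\inf_{w\in\cS}H(w,A,\xi).
\]
Let $G$ have i.i.d.\ $\mathcal N(0,1/m)$ entries. The convex Gaussian min-max theorem (CGMT) locates $\hat w_G$ by showing that, for an exceptional set $\cS$, the value $\Phi_\cS(G,\xi)$ exceeds the global minimum by some gap $\rho_0$; see \cite{TAH,MM}.

Han and Shen \cite{HS} transferred such conclusions to designs $A$ with independent entries. Their comparison inequality \cite[Theorem 2.3]{HS} applies to every $\cS\subset[-L,L]^n$. Up to logarithms, its error is $L^2n^{-1/6}$ for the square loss and $(Ln^{-1/6})^{1/7}$ for Lipschitz losses. The resulting structural universality theorem \cite[Theorem 3.1]{HS} multiplies this error by $\rho_0^{-3}$, so it needs a gap $\rho_0\gg n^{-1/18}$ at best. It also needs an $\ell_\infty$ bound for the non-Gaussian estimator, proved separately for each problem.

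The optimum itself fluctuates only on the scale $n^{-1/2}$, and Han and Shen remark that their exponent need not be optimal. We address two questions: what is the true size of the comparison error, and when is the $\ell_\infty$ constraint needed?

\subsection{Universality at the Berry--Esseen rate}
Suppose that $\psi_0$ is Lipschitz with second derivative bounded above, as are the Huber and Tukey losses, and that the entries of $\sqrt mA$ have more than five moments. Theorem \ref{thm:main} gives
\begin{equation}\label{eq:intro}
\E\big|\Phi_\cS(A,\xi)-\Phi_\cS(G,\xi)\big|\lesssim\frac{L\log n}{\sqrt n}
\end{equation}
for every $\cS\subset[-L,L]^n$ of Euclidean radius $O(\sqrt n)$. Neither $\cS$ nor $\mathsf f$ needs any regularity. Apart from the logarithm, \eqref{eq:intro} is the error of the central limit theorem for a \emph{single} $w$, and it cannot be improved (Proposition \ref{prop:lower}). It is informative for $L=o(\sqrt n/\log n)$, while $L=O(\sqrt n)$ is automatic.

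The theorem gives a polynomial rate for every moment order above two. It also covers nonsmooth losses and Gordon's min-max cost, at rate $n^{-1/4}$ up to logarithms.

\subsection{Least squares without delocalization}
For the square loss, no $\ell_\infty$ constraint is needed (Theorem \ref{thm:free}). Consequently, for least squares with a convex penalty, structural universality follows from a gap in the Gaussian problem alone (Theorem \ref{thm:struct}).

The table lists the errors for $L=O(1)$, six moments and sub-Gaussian noise, without logarithms. In the last row $L$ is unrestricted and the design is sub-Gaussian.
\begin{center}
\begin{tabular}{lcc}
\hline
Cost & \cite{HS} & This paper\\
\hline
Square loss & $n^{-1/6}$ & $n^{-1/2}$\\
Huber loss & $n^{-1/42}$ & $n^{-1/2}$\\
Any Lipschitz loss & $n^{-1/42}$ & $n^{-1/4}$\\
Gordon's min-max cost & $n^{-1/6}$ & $n^{-1/4}$\\
Square loss, no $\ell_\infty$ constraint & --- & $n^{-1/4}$\\
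\hline
\end{tabular}
\end{center}

\subsection{Proof technique}
Like \cite{KM,HS}, we replace the minimum by a free energy $F$. Lindeberg's method \cite{Cha} then bounds the third derivatives of $F$ in absolute value, and this produces the exponent $1/6$. We instead write the derivative along an interpolation path as $\E\sum_{ij}T_{ij}\partial_{ij}^2F$, up to a tail term, where $T$ has independent centered entries.

The difficult part of this sum is $\sum_{ij}T_{ij}\Var(s_{ij})$. Here $s$ is the gradient of the cost with respect to the design, and the variance is under the Gibbs measure. The matrix $s$ has rank one. Using this, Lemma \ref{lem:rankone} replaces $T$ by a matrix of rank at most two and comparable operator norm. A single Gaussian integration by parts then bounds the sum. Passing to rank two gains the factor $n^{-1/2}$.

\subsection{Related literature and remaining questions}
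Free energy comparisons of Lindeberg type go back to work on spin glasses \cite{Tal,CH}. Montanari and Saeed \cite{MS} prove qualitative universality of the optimum over delocalized sets, allowing dependence within rows. Han \cite{Han} proves averaged and entrywise universality for convex problems by approximating the estimator with a first order method. Zhang, Louart, Tiomoko and Liao \cite{ZLTL} treat convex problems under a Poincar\'e inequality. We are not aware of an earlier improvement of the exponent $1/6$ for the cost \eqref{eq:H} over arbitrary sets.

Rates near $n^{-1/2}$ are now known in the high dimensional central limit theorem for rectangles, even with singular covariance \cite{CCKK}; see also \cite{AL}. Those results concern maxima of sums of independent terms. The cost \eqref{eq:H} has this form when whole rows are the summands, and with $m$ summands and exponentially many competitors the bounds are uninformative. Our proof shares with these works the use of Bernoulli selectors and of a small Gaussian component along the interpolation path.

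Separating the large coordinates of $w$ from the small ones is an idea of Oymak and Tropp \cite{OT}, who used it for restricted singular values; a related decomposition is used for spherical spin glasses in \cite{SS}. We use it to prove Theorem \ref{thm:free}.

Our results fall short in the following respects. We do not know whether the two $n^{-1/4}$ rates, for general Lipschitz costs and for least squares without an $\ell_\infty$ constraint, can be improved to $n^{-1/2}$. We do not claim sharpness when fewer than five moments exist. We treat only entries of equal variance, as in \cite[Theorem 3.1]{HS}, and losses that are Lipschitz or quadratic, whereas \cite[Theorem 2.3]{HS} also allows variance profiles and faster growth.

\subsection{Organization}
Section \ref{sec:general} states the general comparison inequality and Section \ref{sec:reg} its consequences for regression. Sections \ref{sec:pf2} and \ref{sec:pf3} contain the proofs. Two standard tools are recorded in the appendix.

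\subsection{Notation}
We write $\norm{\cdot}$ for the Euclidean norm, and $\opn{\cdot}$, $\norm{\cdot}_*$, $\norm{\cdot}_F$ for the operator, nuclear and Frobenius norms. Matrix entries are indexed by $e=(i,j)$. We put $(P,Q)\equiv\sum_eP_eQ_e$ and $|P|_1\equiv\sum_e|P_e|$. The entrywise product is $\circ$, and $u^2\equiv u\circ u$. For $L,R>0$,
\[
\cB(R)\equiv\{w\in\R^n:\norm w\le R\sqrt m\},\qquad \cB(L,R)\equiv\cB(R)\cap[-L,L]^n.
\]
Unless stated otherwise, $C$ depends only on the parameters $\tau,p,M_p$ introduced below.

\section{Comparison of general cost optima}\label{sec:general}

\subsection{Setup and assumptions}
\begin{assumption}[Dimensions]\label{as:dim}
$n\ge3$, and $\tau\le m/n\le1/\tau$ for some $\tau\in(0,1)$.
\end{assumption}

\begin{assumption}[Design]\label{as:design}
$A=A_0/\sqrt m$, where $A_0$ has independent entries of mean $0$ and variance $1$, and $\max_e\E|A_{0;e}|^p\le M_p$ for some $p>2$.
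\end{assumption}

We write $G=G_0/\sqrt m$ and realize $A$ and $G$ on one probability space, in any way. Define
\[
r_n\equiv\begin{cases}n^{-1/2}\log n,&p>5,\\ n^{-(p-2)/(p+1)}\log^2n,&2<p\le5.\end{cases}
\]
Given a nonempty $\cS\subset\R^n$ and functions $\Psi_w:\R^m\to\R$, consider
\[
\Phi(A)\equiv\frac1m\inf_{w\in\cS}\Psi_w(Aw).
\]

\begin{assumption}[Cost]\label{as:cost}
$\inf_{w\in\cS}\Psi_w(0)>-\infty$, and for every $w\in\cS$:
\begin{enumerate}
\item $|\Psi_w(x)-\Psi_w(y)|\le\Lambda_1\norm{x-y}_1$ for all $x,y\in\R^m$;
\item $x\mapsto\Psi_w(x)-\Lambda_2\norm x^2/2$ is concave.
\end{enumerate}
\end{assumption}

Nothing is assumed about how $\Psi_w$ depends on $w$. By (1), $\Phi$ is Lipschitz and hence measurable.

\subsection{The comparison inequality}
\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{as:dim}--\ref{as:cost} hold and $\cS\subset\cB(L,R)$. Then
\begin{equation}\label{eq:main}
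\E|\Phi(A)-\Phi(G)|\le C(\Lambda_1+\Lambda_2R)\,Lr_n.
\end{equation}
If part (2) of Assumption \ref{as:cost} is dropped, then
\begin{equation}\label{eq:main2}
\E|\Phi(A)-\Phi(G)|\le C\Lambda_1\big(Lr_n+\sqrt{RLr_n}\big).
\end{equation}
\end{theorem}

The same bounds therefore hold for $|\E\mathsf g(\Phi(A))-\E\mathsf g(\Phi(G))|$, for every $1$-Lipschitz $\mathsf g$. If only an $\ell_\infty$ bound is available, one may take $R=L\sqrt{n/m}$.

The next result shows that, for $p>5$, only the logarithm in \eqref{eq:main} can be improved. Taking $d$ fixed, it also shows that a general loss requires some delocalization, as was already observed in \cite{MS}.

\begin{proposition}\label{prop:lower}
There are absolute constants $c,d_0>0$ and a design with bounded i.i.d.\ entries, satisfying Assumption \ref{as:design}, with the following property. Let $\psi_0=1+\sin$, $\xi=0$ and $\mathsf f=0$. For every integer $d\in[d_0,n]$ and $L=\sqrt{m/d}$, there is $\cS\subset\cB(L,1)$ such that
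\[
|\E\Phi_\cS(A,0)-\E\Phi_\cS(G,0)|\ge cL/\sqrt m.
\]
\end{proposition}

\subsection{Gordon's min-max cost}
\begin{corollary}\label{cor:gordon}
Suppose Assumptions \ref{as:dim} and \ref{as:design} hold. Let $\cS_u\subset[-L_u,L_u]^m$ and $\cS_w\subset\cB(L,R)$ be nonempty, let $Q$ be bounded on $\cS_u\times\cS_w$, and put
\[
\Phi(A)\equiv\inf_{w\in\cS_w}\sup_{u\in\cS_u}\big\{m^{-1}u^\top Aw+Q(u,w)\big\}.
\]
Then $\E|\Phi(A)-\Phi(G)|\le CL_u(Lr_n+\sqrt{RLr_n})$. If moreover $\cS_u$ is convex and each $u\mapsto mQ(u,w)+\alpha\norm u^2/2$ is concave for some $\alpha>0$, then $\E|\Phi(A)-\Phi(G)|\le C(L_u+R/\alpha)Lr_n$.
\end{corollary}

The max-min version follows by transposing and changing sign. The first bound improves the exponent in \cite[Corollary 2.6]{HS} as soon as $p>7/2$.

\section{Applications to regularized regression}\label{sec:reg}
Throughout this section Assumption \ref{as:dim} holds, $\xi$ is independent of $(A,G)$, and the penalty $\mathsf f\ge0$ is arbitrary. We seek bounds of the form
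\begin{equation}\label{eq:Delta}
\E\big|\Phi_\cS(A,\xi)-\Phi_\cS(G,\xi)\big|\le C\Delta_n\quad\text{for all nonempty }\cS\subset\cB.
\end{equation}

\subsection{Delocalized sets}
\begin{theorem}\label{thm:reg}
Under Assumption \ref{as:design}, \eqref{eq:Delta} holds with $\cB=\cB(L,R)$ and the following $\Delta_n$.
\begin{enumerate}
\item If $\psi_0$ is $\Lambda_1$-Lipschitz and $\psi_0(x)-\Lambda_2x^2/2$ is concave, then $\Delta_n=(\Lambda_1+\Lambda_2R)Lr_n$.
\item If $\psi_0$ is $\Lambda_1$-Lipschitz, then $\Delta_n=\Lambda_1(Lr_n+\sqrt{RLr_n})$.
\item If $\psi_0(x)=x^2/2$ and $p\ge3$, then $\Delta_n=(\E\norm\xi_\infty+R\sqrt{\log n})Lr_n$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) put no condition on $\xi$. In (3) one always has $\E\norm\xi_\infty\le(\sum_i\E|\xi_i|^3)^{1/3}$. So with six moments the bound is never worse than that of \cite{HS}, up to logarithms, and it gains the full factor $n^{1/3}$ for light-tailed noise.

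\subsection{Arbitrary sets}
\begin{theorem}\label{thm:free}
Let $\psi_0(x)=x^2/2$ and $\cB=\cB(R)$ with $R$ fixed. Suppose that $A_0$ has independent entries of mean $0$ and variance $1$, and that $\xi$ has independent entries.
\begin{enumerate}
\item If all entries of $A_0$ and $\xi$ have sub-Gaussian norm at most $K$, then \eqref{eq:Delta} holds with $\Delta_n=n^{-1/4}\log n$ and $C=C(\tau,K,R)$.
\item If the squares of these entries are uniformly integrable, over all indices and all $n$, then \eqref{eq:Delta} holds for some $\Delta_n\to0$ that does not depend on $\mathsf f$ or $\mu_0$.
\end{enumerate}
\end{theorem}

Part (2) covers every fixed entry distribution with mean $0$ and variance $1$.

\subsection{Structural universality}
\begin{theorem}\label{thm:struct}
Let $\cB$ and $\Delta_n$ be as in any case of Theorem \ref{thm:reg} or \ref{thm:free}, and let $\hat w_A$ be a measurable global minimizer of $H(\cdot,A,\xi)$. For a measurable $\cS\subset\R^n$ and $\rho_0>0$, put
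\[
\epsilon_G\equiv\Prob\big(\Phi_{\cS\cap\cB}(G,\xi)\le\Phi_\cB(G,\xi)+\rho_0\big).
\]
Then
\begin{equation}\label{eq:struct}
\Prob(\hat w_A\in\cS)\le\epsilon_G+\Prob(\hat w_A\notin\cB)+C\Delta_n/\rho_0.
\end{equation}
In the setting of Theorem \ref{thm:free}, if $\mathsf f$ is convex and $\cS$ contains the boundary sphere of $\cB(R)$, then the middle term can be dropped.
\end{theorem}

The gap condition (O2) of \cite{HS}, with failure probability $\epsilon_n$, implies $\epsilon_G\le2\epsilon_n+\Prob(\hat w_G\notin\cB)$.

Take the Lasso as an example. Under the assumptions of \cite[Theorem 3.6]{HS}, both $\hat w_A$ and $\hat w_G$ have $\ell_\infty$ norm $O(\sqrt{\log n})$ with probability $1-O(n^{-100})$, by \cite[Proposition 3.7]{HS}. Theorem \ref{thm:reg}(3) then replaces their error term $\rho_0^{-3}n^{-1/6}\log^2n$ by $\rho_0^{-1}n^{-1/2}\log^{5/2}n$. Their $\ell_\infty$ bound requires a large tuning parameter when $m<n$. The last claim of Theorem \ref{thm:struct} uses no such bound and applies to every tuning parameter.

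\section{Proofs for Section \ref{sec:general}}\label{sec:pf2}
Put $v=w/\sqrt m$ and $\kappa=L/\sqrt m$, and index the costs by $v$. Then $\norm v_\infty\le\kappa$, $\norm v\le R$, and
\[
m\Phi(A)=\mathcal F(A_0),\qquad \mathcal F(X)\equiv\inf_v\Psi_v(Xv).
\]
We may assume $\kappa\le R$ and $\Lambda_1,\Lambda_2>0$. Write $\Lambda\equiv3\Lambda_1$.

\subsection{Reduction to a finite Hamiltonian}
\begin{lemma}\label{lem:finite}
There is a finite set $\Omega$ with $\log|\Omega|\le Cn\log n$, and a Hamiltonian
\[
\mathcal H(\omega,X)=c_\omega+\sum_{i=1}^m\psi_{\omega,i}\big((Xv_\omega)_i\big),\qquad\omega\in\Omega,
\]
with the following properties. Each $v_\omega$ has $\norm{v_\omega}_\infty\le\kappa$ and $\norm{v_\omega}\le R$. Each $\psi_{\omega,i}$ is smooth, with $|\psi_{\omega,i}'|\le\Lambda$ and $0<\psi_{\omega,i}''\le\Lambda_2$. For every random matrix $X$ with $\max_e\E X_e^2\le1$,
\[
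\E\big|\mathcal F(X)-\min_\omega\mathcal H(\omega,X)\big|\le C\Lambda\kappa n.
\]
\end{lemma}

\begin{proof}
Let $\mathsf h(x)\equiv\min_{x_1+x_2=x}\{\Lambda_2x_1^2/2+2\Lambda_1|x_2|\}$. This is a Huber function, with $|\mathsf h'|\le2\Lambda_1$ and $0\le\mathsf h''\le\Lambda_2$. By Assumption \ref{as:cost}(2), for each $v$ and $y\in\R^m$ there is $g=g(v,y)$ such that
\[
\Psi_v(y+z)\le\Psi_v(y)+g^\top z+\Lambda_2\norm z^2/2\quad\text{for all }z\in\R^m.
\]
Letting $z\to0$ along the axes gives $\norm g_\infty\le\Lambda_1$. Split $x-y=z+z'$, and use this inequality for $z$ and the Lipschitz bound for $z'$. Optimizing over the splitting gives
\begin{equation}\label{eq:major}
\Psi_v(x)\le\big[\Psi_v(y)-g^\top y\big]+g^\top x+\sum_i\mathsf h(x_i-y_i),
\end{equation}
with equality at $x=y$.

Let $\mathcal F^*(X)$ be the infimum of the right side of \eqref{eq:major} at $x=Xv$, over all $v$ and all $\norm y_\infty\le\kappa n^3$. Then $\mathcal F^*\ge\mathcal F$, with equality when $|X|_1\le n^3$. Both functions are $\Lambda\kappa$-Lipschitz for $|\cdot|_1$. Hence
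\[
0\le\E[\mathcal F^*(X)-\mathcal F(X)]\le2\Lambda\kappa\,\E(|X|_1-n^3)_+\le2\Lambda\kappa\,(mn)^2/n^3.
\]

Partition the triples $(v,y,g)$ by boxes with side lengths $\kappa/n$, $\kappa$ and $\Lambda_1/n$ in the three groups of coordinates. There are at most $e^{Cn\log n}$ nonempty classes $\omega$. Choose a triple from each class, and let $c_\omega$ be the infimum of the bracket in \eqref{eq:major} over the class; it is finite. Within a class, the other terms of \eqref{eq:major} at $x=Xv$ vary by at most $4\Lambda_1\kappa|X|_1/n+2\Lambda_1\kappa m$. This has mean at most $2\Lambda\kappa m$.

Finally, let $\bar{\mathsf h}$ be the convolution of $\mathsf h$ with $\mathcal N(0,\kappa^2)$, so that $|\bar{\mathsf h}-\mathsf h|\le2\Lambda_1\kappa$. For the chosen triples, take $\psi_{\omega,i}(x)=g_ix+\bar{\mathsf h}(x-y_i)$.
\end{proof}

Set $\beta\equiv1/(\Lambda\kappa)$ and $F(X)\equiv-\beta^{-1}\log\sum_\omega e^{-\beta\mathcal H(\omega,X)}$. Since $0\le\min_\omega\mathcal H-F\le\beta^{-1}\log|\Omega|$, Lemma \ref{lem:finite} gives
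\begin{equation}\label{eq:soft}
\E|\mathcal F(X)-F(X)|\le C\Lambda\kappa n\log n.
\end{equation}
Let $\ang\cdot$, $\Var_\beta$ and $\Cov_\beta$ refer to the Gibbs measure on $\Omega$ with weights $e^{-\beta\mathcal H}$. Suppressing $\omega$, write
\[
u_i\equiv\psi_i'((Xv)_i),\qquad h_i\equiv\psi_i''((Xv)_i),\qquad s\equiv uv^\top.
\]
With $\partial_e=\partial/\partial X_e$ we have $\partial_e\mathcal H=s_e$, and so
\begin{equation}\label{eq:deriv}
\begin{gathered}
\partial_e\ang\phi=\ang{\partial_e\phi}-\beta\Cov_\beta(\phi,s_e),\\
\partial_eF=\ang{s_e},\qquad\partial_{ij}^2F=\ang{h_iv_j^2}-\beta\Var_\beta(s_{ij}).
\end{gathered}
\end{equation}
In particular $|\partial_eF|\le\Lambda\kappa$, and $\partial_e^2F$ is bounded.

\subsection{A variance inequality for rank-one matrices}
Fix $T\in\R^{m\times n}$ and put $t\equiv\opn T$. For $u\in\R^m$ and $v\in\R^n$, let $a\equiv u^2/\norm{u^2}$ and $b\equiv v^2/\norm{v^2}$. If $u$ or $v$ vanishes, use a fixed unit vector instead. Define
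\[
\sM=\sM(u,v)\equiv T-(I-aa^\top)T(I-bb^\top)+t\,ab^\top.
\]

\begin{lemma}\label{lem:rankone}
\begin{enumerate}
\item For every finitely supported random pair $(u,v)$, with $s=uv^\top$,
\[
\sum_eT_e\Var(s_e)\le\sum_e\Cov(\sM_es_e,s_e).
\]
\item $\norm\sM_*\le3t$. For $u\ne0$, the matrix $N_{ij}\equiv\partial(u_i\sM_{ij})/\partial u_i$ satisfies $\norm N_*\le8t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matrix $\sM-T$ maps $b$ to $ta$, and maps $b^\perp$ into $a^\perp$ with norm at most $t$. So $\opn{\sM-T}\le t$. Let $q\equiv\norm u_4\norm v_4$, and let primes denote an independent copy. Then
\begin{align*}
(\sM-T,s\circ s)&=(u^2)^\top(\sM-T)v^2=tq^2,\\
(\sM-T,s\circ s')&=(u\circ u')^\top(\sM-T)(v\circ v')\le tqq',
\end{align*}
by the Cauchy--Schwarz inequality. The right side of (1) minus the left side equals $\E(\sM-T,s\circ s-s\circ s')$. This is at least $t\Var(q)\ge0$.

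(2) We have $\sM=ay^\top+(Tb)b^\top$, where $y\equiv(I-bb^\top)T^\top a+tb$ satisfies $\norm y\le\sqrt2t$. Hence $\norm\sM_*\le(1+\sqrt2)t$. Let $\delta_i$ be the $i$th coordinate vector. From $u_i\,\partial a/\partial u_i=2a_i(I-aa^\top)\delta_i$ we get
\[
N_{ij}=\sM_{ij}+2a_i(1-a_i^2)y_j+2a_i^2\big[(I-bb^\top)T^\top(I-aa^\top)\delta_i\big]_j.
\]
The second term is a rank-one matrix of norm at most $2\sqrt2t$. The $i$th row of the third has norm at most $2a_i^2t$, so its nuclear norm is at most $2t$.
\end{proof}

\subsection{A weighted second derivative bound}
Let $\nu$ be the density of Student's distribution with $p$ degrees of freedom, scaled to variance one. Thus $\nu(x)\asymp_p(1+|x|)^{-p-1}$. Let $\mu_e$ be the law of $A_{0;e}$.

For $\theta\in[0,1]$, give each position $e$ an independent label $\epsilon_e\in\{0,1,2\}$, with probabilities $1-\theta$, $\theta/2$, $\theta/2$. Given the labels, draw the entries of $X=X^\theta$ independently from $\mu_e$, $\nu$ or $\mathcal N(0,1)$, respectively. For $\theta>0$, put
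\[
W_e\equiv(2/\theta)\mathbf 1_{\{\epsilon_e=2\}},\qquad\bar W_e\equiv W_e-1,\qquad Z\equiv W\circ X.
\]

\begin{proposition}\label{prop:second}
Let $T$ be a bounded random matrix determined by the labels and the entries with label $1$. Then
\[
\Big|\E\sum_eT_e\partial_e^2F(X)\Big|\le C\kappa(\Lambda+\Lambda_2R)\,\E\Big[\opn T\big(\opn Z+\opn{\bar W}+\sqrt m\big)\Big].
\]
\end{proposition}

\begin{proof}
We use the bounds $\norm u_\infty\le\Lambda$, $\norm h_\infty\le\Lambda_2$ and $\norm{v^2}\le\kappa R$, together with
\begin{equation}\label{eq:dual}
\big|(P,\diag(x)Q\diag(y))\big|\le\opn P\norm Q_*\norm x_\infty\norm y_\infty.
\end{equation}
The first term of $\partial_e^2F$ in \eqref{eq:deriv} contributes $|\ang{h^\top Tv^2}|\le t\Lambda_2\sqrt m\,\kappa R$. As $T$ may be replaced by $-T$, it remains to bound $\beta\E\sum_eT_e\Var_\beta(s_e)$ from above.

Let $\phi\equiv\sM\circ s$. By Lemma \ref{lem:rankone}(1),
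\begin{equation}\label{eq:split}
\beta\sum_eT_e\Var_\beta(s_e)\le\beta\sum_eW_e\Cov_\beta(\phi_e,s_e)-\beta\sum_e\bar W_e\Cov_\beta(\phi_e,s_e).
\end{equation}
With $s'$ an independent Gibbs sample, the last sum is $\ang{(\bar W,\sM\circ s\circ s-\sM\circ s\circ s')}$. By \eqref{eq:dual}, the last term of \eqref{eq:split} is therefore at most $6\beta t\opn{\bar W}\Lambda^2\kappa^2=6t\opn{\bar W}\Lambda\kappa$ in absolute value.

Now fix $e=(i,j)$ with label $2$, and condition on the labels and all other entries. This fixes $T$. Among the coordinates of $u$, only $u_i$ depends on $X_e$. If $v_j=0$, then $\phi_e=0$. Otherwise $u_i$ is strictly monotone in $X_e$. Then $\phi_e$ is bounded and continuous in $X_e$, and except at one point at most it has the bounded derivative
\[
\partial_e\phi_e=h_iN_{ij}v_j^2.
\]
Gaussian integration by parts and \eqref{eq:deriv} give
\[
\beta\E\sum_eW_e\Cov_\beta(\phi_e,s_e)=\E\big\langle(W,\diag(h)N\diag(v^2))\big\rangle-\E\ang{(Z,\phi)}.
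\]
Write $W=\mathbf 1\mathbf 1^\top+\bar W$. Lemma \ref{lem:rankone}(2) and \eqref{eq:dual} yield
\begin{align*}
|(W,\diag(h)N\diag(v^2))|&\le8t\Lambda_2\big(\sqrt m\,\kappa R+\opn{\bar W}\kappa^2\big),\\
|(Z,\phi)|&\le3t\opn Z\Lambda\kappa.
\end{align*}
Since $\kappa\le R$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\pi\equiv\frac12(\nu+\mathcal N(0,1))$, $\varphi(\theta)\equiv\E F(X^\theta)$ and $\ell\equiv\log n$. Then $\varphi(0)=\E F(A_0)$, while $\varphi(1)$ does not depend on the law of $A_0$. We will show that
\begin{equation}\label{eq:goal}
|\varphi(1)-\varphi(0)|\le C\kappa(\Lambda+\Lambda_2R)\,n^{3/2}r_n.
\end{equation}

\medskip\noindent(\textbf{Step 1}: the derivative.) The entries of $X^\theta$ are independent, with laws $(1-\theta)\mu_e+\theta\pi$. Let $F_e(x)$ be $F(X^\theta)$ with the entry $e$ set to $x$. Then
\[
\varphi'(\theta)=\sum_e\E\int F_e\,d(\pi-\mu_e).
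\]
As $|F_e'|\le\Lambda\kappa$, we have $|\varphi'|\le2mn\Lambda\kappa$. So the interval $[0,\ell/n]$ contributes at most $2m\ell\Lambda\kappa$ to \eqref{eq:goal}.

Define $K_e(x)\equiv\int(y-x)_+\,(\pi-\mu_e)(dy)$. The laws $\pi$ and $\mu_e$ have the same mean, so $K_e$ vanishes at $\pm\infty$, and Taylor's formula gives
\[
\int F_e\,d(\pi-\mu_e)=\int K_e(x)F_e''(x)\,dx.
\]
They have the same variance, so $\int K_e=0$. Their tail bounds give
\[
|K_e'(x)|\le C(1+|x|)^{-p},\qquad|K_e(x)|\le C(1+|x|)^{1-p}.
\]

\medskip\noindent(\textbf{Step 2}: truncation.) Fix $\theta\ge\ell/n$ and set
\[
D\equiv\theta n/\ell\ge1,\qquad\gamma\equiv\tfrac23\big(\min(p,5)+1\big),\qquad B\equiv D^{1/\gamma}\ge1.
\]
Note that $\gamma\le4$ and $\gamma<p$. Let $k_e$ be the average of $K_e$ over $[-B,B]$. Since $\int K_e=0$, we have $|k_e|\le CB^{1-p}$. Put $K_e^0\equiv(K_e-k_e)\mathbf 1_{[-B,B]}$. Then $\int K_e^0=0$ and $|K_e^0(x)|\le C(1+|x|)^{1-p}$.

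The remainder $K_e-K_e^0$ vanishes at infinity and has total variation at most $CB^{1-p}$. Integrating by parts,
\[
\Big|\int(K_e-K_e^0)F_e''\Big|\le C\Lambda\kappa B^{1-p}.
\]
Define
\[
T_e\equiv\frac2\theta\,\mathbf 1_{\{\epsilon_e=1\}}\frac{K_e^0(X_e)}{\nu(X_e)}.
\]
Then $\E\,T_e\partial_e^2F(X)=\E\int K_e^0F_e''$, and hence
\begin{equation}\label{eq:phiprime}
|\varphi'(\theta)|\le\Big|\E\sum_eT_e\partial_e^2F(X)\Big|+C\Lambda\kappa n^2B^{1-p}.
\end{equation}

\medskip\noindent(\textbf{Step 3}: operator norms.) The $T_e$ are independent and centered, with $|T_e|\le CB^2/\theta$. Because $\gamma\le4$ and $\gamma<p$,
\[
\E T_e^2\le\frac C\theta\int_{-B}^B(1+|x|)^{3-p}\,dx\le\frac{CB^{4-\gamma}}\theta.
\]
Lemma \ref{lem:norm} and the identity $\theta n=\ell B^\gamma$ give
\begin{gather*}
\E\opn T^2\le C\Big(\frac{nB^{4-\gamma}}\theta+\frac{\ell B^4}{\theta^2}\Big)\le\frac{C\ell B^4}{\theta^2},\\
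\E\opn Z^2+\E\opn{\bar W}^2\le C\Big(\frac n\theta+\frac\ell{\theta^2}\Big)\le\frac{Cn}\theta.
\end{gather*}
Insert these in Proposition \ref{prop:second}, using the Cauchy--Schwarz inequality. Then \eqref{eq:phiprime} becomes
\[
|\varphi'(\theta)|\le C\kappa(\Lambda+\Lambda_2R)\,n^2\big(\ell^{-1}D^{2/\gamma-3/2}+D^{-(p-1)/\gamma}\big).
\]
Since $d\theta=(\ell/n)\,dD$,
\[
\int_{\ell/n}^1|\varphi'|\le C\kappa(\Lambda+\Lambda_2R)\,n\int_1^n\big(D^{2/\gamma-3/2}+\ell D^{-(p-1)/\gamma}\big)\,dD.
\]
If $p>5$, then $\gamma=4$ and the last integral is at most $C\ell$. If $p\le5$, both exponents equal $-\alpha$, where $\alpha=\frac{3(p-1)}{2(p+1)}\le1$, and the integral is at most $Cn^{1-\alpha}\ell^2$. In either case the integral is at most $C\sqrt n\,r_n$. This proves \eqref{eq:goal}.

\medskip\noindent(\textbf{Step 4}: conclusion.) Apply \eqref{eq:goal} and \eqref{eq:soft} to both $A_0$ and $G_0$, and divide by $m$. We obtain
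\[
|\E\Phi(A)-\E\Phi(G)|\le C(\Lambda_1+\Lambda_2R)Lr_n.
\]
The value $\Phi(A)$ is $(\Lambda_1\kappa/m)$-Lipschitz in each entry of $A_0$. The Efron--Stein inequality gives $\Var\Phi(A)\le\Lambda_1^2L^2n/m^2$, and likewise for $G$. This proves \eqref{eq:main}.

For \eqref{eq:main2}, use the Moreau envelope $\Psi_w^\rho(x)\equiv\inf_y\{\Psi_w(y)+\norm{x-y}^2/(2\rho)\}$. It satisfies Assumption \ref{as:cost} with $\Lambda_2=1/\rho$, and $0\le\Psi_w-\Psi_w^\rho\le m\rho\Lambda_1^2/2$. Apply \eqref{eq:main} with $\rho=\sqrt{RLr_n}/\Lambda_1$. \qed

\subsection{Proof of Proposition \ref{prop:lower}}
Let the entries of $A_0$ equal $2$ with probability $1/5$, and $-1/2$ otherwise. They have mean $0$, variance $1$ and third moment $3/2$. So their characteristic function satisfies $\log\chi(x)=-x^2/2-ix^3/4+O(x^4)$ near zero. Let $\cS$ consist of one vector with $d$ coordinates equal to $L$ and the rest zero. Then
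\[
\E\Phi_\cS(A,0)-\E\Phi_\cS(G,0)=\operatorname{Im}\chi(d^{-1/2})^d=-\frac{e^{-1/2}}{4\sqrt d}+O(1/d),
\]
and $d^{-1/2}=L/\sqrt m$. \qed

\subsection{Proof of Corollary \ref{cor:gordon}}
Apply Theorem \ref{thm:main} to $\Psi_w(x)=\sup_{u\in\cS_u}\{u^\top x+mQ(u,w)\}$, with $\Lambda_1=L_u$. Under the additional hypothesis,
\[
\Psi_w(x)-\frac{\norm x^2}{2\alpha}=\sup_{u\in\cS_u}\Big\{-\frac{\norm{x-\alpha u}^2}{2\alpha}+mQ(u,w)+\frac\alpha2\norm u^2\Big\}
\]
is a partial supremum of a jointly concave function. It is therefore concave, and we may take $\Lambda_2=1/\alpha$. \qed

\section{Proofs for Section \ref{sec:reg}}\label{sec:pf3}
The graph of $w\mapsto\mathsf f(\mu_0+w)$ over $\cS$ has a countable dense subset. Hence $\Phi_\cS$ is the pointwise limit of $\Phi_{\cS_k}$ for some finite sets $\cS_k\subset\cS$. By Fatou's lemma it suffices to prove \eqref{eq:Delta} for finite $\cS$. We break ties among minimizers by a fixed ordering.

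\subsection{Proof of Theorem \ref{thm:reg}}
For (1) and (2), condition on $\xi$ and apply Theorem \ref{thm:main} to $\Psi_w(x)=\sum_i\psi_0(x_i-\xi_i)+m\mathsf f(\mu_0+w)$.

For (3) we pass to the Huber loss $\psi^U(x)\equiv x^2/2-(|x|-U)_+^2/2$, with $U>0$. Let $\Phi_\cS^U$ be the optimum with this loss, and keep $\Phi_\cS$ for the square loss. The following leave-one-out bound is a zero temperature counterpart of a step in \cite{KM,HS}.

\begin{lemma}\label{lem:huber}
If the pairs formed by the $i$th row of $A$ and $\xi_i$ are independent, then
\[
\E\big|\Phi_\cS(A,\xi)-\Phi_\cS^U(A,\xi)\big|\le\max_i\max_{w\in\cS}\E\big(|(Aw)_i-\xi_i|-U\big)_+^2.
\]
\end{lemma}

\begin{proof}
Let $\hat w$ minimize the Huber cost, and let $\hat w^{(i)}$ minimize it with the $i$th loss term removed. Adding the two optimality inequalities gives
\[
\psi^U\big((A\hat w)_i-\xi_i\big)\le\psi^U\big((A\hat w^{(i)})_i-\xi_i\big).
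\]
So $|(A\hat w)_i-\xi_i|\le|(A\hat w^{(i)})_i-\xi_i|$. Evaluating the square loss at $\hat w$,
\[
0\le\Phi_\cS-\Phi_\cS^U\le\frac1{2m}\sum_i\big(|(A\hat w^{(i)})_i-\xi_i|-U\big)_+^2.
\]
Finally, $\hat w^{(i)}$ is independent of the $i$th pair.
\end{proof}

Condition on $\xi$. We may assume $R\le L\sqrt{n/m}$. Take $U=\norm\xi_\infty+R+2R\sqrt{\log n}$ and $\zeta(x)\equiv(|x|-2R\sqrt{\log n})_+^3/R$. Then $(|x-\xi_i|-U)_+^2\le\zeta(x)$, and $\zeta''$ is $(6/R)$-Lipschitz. For $w\in\cB(L,R)$, Lindeberg's replacement argument for a single sum gives
\[
\E\zeta((Aw)_i)\le\E\zeta((Gw)_i)+\frac{C\norm w_3^3}{Rm^{3/2}}\le\frac{CR^2}{n^2}+\frac{CRL}{\sqrt m}\le\frac{CRL}{\sqrt n}.
\]
By Lemma \ref{lem:huber}, passing to the Huber loss costs at most $CRL/\sqrt n$, for both $A$ and $G$. Apply part (1) with $\Lambda_1=U$ and $\Lambda_2=1$, and average over $\xi$. \qed

\subsection{Proof of Theorem \ref{thm:free}(1)}
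Here $C$ depends on $\tau,K,R$. Write $v=w/\sqrt m$, and let $X$ be either $A_0$ or $G_0$. We show that $\E\Phi_\cS(X/\sqrt m,\xi)$ is within $Cn^{-1/4}\log n$ of a number that is the same for both choices.

\medskip\noindent(\textbf{Step 1}: concentration.) Let $\Xi$ be the minimum of finitely many functions $\frac1{2m}\norm{Xv-\xi}^2+c$, with deterministic $c$ and $\norm v\le R$. Let $\hat v$ attain it. Replace the $i$th row and $\xi_i$ by an independent copy $(X_i',\xi_i')$. Since the loss is nonnegative, $\Xi$ increases by at most $(X_i'\hat v-\xi_i')^2/(2m)$. Given $(X,\xi)$, this has second moment at most $C/m^2$. Lemma \ref{lem:ES} gives
\begin{equation}\label{eq:conc}
\Var\Xi\le C/m,\qquad\log\E e^{-\lambda(\Xi-\E\Xi)}\le C\lambda^2/m\quad(\lambda>0).
\end{equation}

\medskip\noindent(\textbf{Step 2}: the large coordinates.) Let $\kappa\equiv n^{-1/4}(\log n)^{-1/2}$. For each $v$, the set $J\equiv\{j:|v_j|>\kappa\}$ has at most $R^2\sqrt n\log n$ elements. Round the coordinates in $J$ towards zero to multiples of $n^{-2}$. Call the resulting vector $\tilde v$, and call $\omega\equiv(J,\tilde v_J)$ the pattern of $v$. The number $\mathsf N$ of patterns satisfies $\log\mathsf N\le C\sqrt n\log^2n$. Let
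\[
\Xi_\omega\equiv\min\Big\{\frac1{2m}\norm{X\tilde v-\xi}^2+\mathsf f(\mu_0+\sqrt mv):\ \sqrt mv\in\cS,\ v\text{ has pattern }\omega\Big\}.
\]
Rounding changes the cost by at most $m^{-1}n^{-3/2}\norm X_F(R\norm X_F+\norm\xi)$, which has mean at most $Cn^{-1/2}$. By \eqref{eq:conc} and the usual maximal inequality,
\[
0\le\min_\omega\E\Xi_\omega-\E\min_\omega\Xi_\omega\le C\sqrt{(\log\mathsf N)/m}.
\]
Therefore
\begin{equation}\label{eq:pattern}
\big|\E\Phi_\cS(X/\sqrt m,\xi)-\min_\omega\E\Xi_\omega\big|\le Cn^{-1/4}\log n.
\end{equation}

\medskip\noindent(\textbf{Step 3}: one pattern.) Fix $\omega=(J,z)$, and let $y\equiv\xi-X_Jz$, where $X_J$ consists of the columns in $J$. The vector $y$ is independent of $X_{J^c}$. Its entries are independent with bounded sub-Gaussian norms, so $\E\norm y_\infty\le C\sqrt{\log n}$.

Now $\Xi_\omega$ is the optimum of a square loss problem with design $X_{J^c}$, noise $y$, and variables $\norm{v_{J^c}}_\infty\le\kappa$. Its penalty is obtained by minimizing $\mathsf f$ over the $v$ with a given $v_{J^c}$. Pad the variables with zeros and the design with independent Gaussian columns, and apply Theorem \ref{thm:reg}(3) with $L=\kappa\sqrt m$ and $p=6$. This gives
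\[
|\E\Xi_\omega-\E\Gamma_\omega(\norm y)|\le C\kappa\log^{3/2}n=Cn^{-1/4}\log n.
\]
Here $\Gamma_\omega(\norm y)$ is the expected optimum for a Gaussian design and fixed noise $y$. It depends on $y$ only through its norm, because the Gaussian design and the square loss are both rotation invariant.

Comparing parallel noise vectors and using $\E\opn{G_0}\le C\sqrt m$, we get
\[
|\Gamma_\omega(x)-\Gamma_\omega(x')|\le\frac{|x^2-x'^2|}{2m}+\frac{C|x-x'|}{\sqrt m}.
\]
Put $x_\omega^2\equiv\E\norm y^2=\E\norm\xi^2+m\norm z^2$, which is the same for both choices of $X$. We have $\E|\norm y^2-x_\omega^2|\le C\sqrt m$, and hence $\E|\norm y-x_\omega|\le Cm^{1/4}$. It follows that
\[
|\E\Xi_\omega-\Gamma_\omega(x_\omega)|\le Cn^{-1/4}\log n.
\]
By \eqref{eq:pattern}, both $\E\Phi_\cS(A,\xi)$ and $\E\Phi_\cS(G,\xi)$ are within $Cn^{-1/4}\log n$ of $\min_\omega\Gamma_\omega(x_\omega)$. The variance bound in \eqref{eq:conc} completes the proof. \qed

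\subsection{Proof of Theorem \ref{thm:free}(2)}
Here $C$ depends on $\tau,R$. For large $B$, let $\xi_i^B\equiv\xi_i\mathbf 1_{\{|\xi_i|\le B\}}$. Truncate the entries of $A_0$ in the same way, then center them and scale them to variance one; call the result $A_0^B=\sqrt mA^B$. These entries are bounded in terms of $B$. By uniform integrability, each entry of $A_0-A_0^B$ and of $\xi-\xi^B$ has $L^2$ norm at most $\eta_B$, where $\eta_B\to0$ does not depend on $n$.

For $w\in\cB(R)$, the residuals $(Aw)_i-\xi_i$ and $(A^Bw)_i-\xi_i^B$ are at $L^2$ distance at most $(R+1)\eta_B$. For fixed $B$, the second has uniformly bounded fourth moment. Hence
\[
\varrho(U)\equiv\sup_{n,i}\sup_{w\in\cB(R)}\E\big(|(Aw)_i-\xi_i|-U\big)_+^2\to0\qquad(U\to\infty).
\]
The corresponding quantity for $(A^B,\xi^B)$ is at most $2\varrho(U)+C\eta_B^2$.

Let $d_i$ be the rows of $A_0-A_0^B$, and let $\sigma_i$ be independent uniform signs. Symmetrization and contraction \cite[Chapter 11]{BLM13} give
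\[
\E\sup_{\norm v\le R}\sum_i|d_iv|\le mR\eta_B+CR\,\E\Big\|\sum_i\sigma_id_i\Big\|\le Cm\eta_B.
\]
The loss $\psi^U$ is $U$-Lipschitz, so $\E|\Phi_\cS^U(A,\xi)-\Phi_\cS^U(A^B,\xi^B)|\le CU\eta_B$. With Lemma \ref{lem:huber},
\[
\E|\Phi_\cS(A,\xi)-\Phi_\cS(A^B,\xi^B)|\le C\big(\varrho(U)+\eta_B^2+U\eta_B\big).
\]
Choosing first $U$ and then $B$ makes this arbitrarily small, uniformly in $n,\cS,\mathsf f,\mu_0$. The same holds for $G$. For fixed $B$, part (1) applied to $A^B$ and to $G^B$ shows that $\E|\Phi_\cS(A^B,\xi^B)-\Phi_\cS(G^B,\xi^B)|\to0$, with the same uniformity. \qed

\subsection{Proof of Theorem \ref{thm:struct}}
We may assume $\cS\cap\cB\ne\emptyset$. Let $\mathcal E\equiv\{\Phi_{\cS\cap\cB}(A,\xi)>\Phi_\cB(A,\xi)\}$. Apply \eqref{eq:Delta} to $\cB$ and to $\cS\cap\cB$. Markov's inequality gives $\Prob(\mathcal E^c)\le\epsilon_G+C\Delta_n/\rho_0$. On $\mathcal E$, no global minimizer lies in $\cS\cap\cB$. This proves \eqref{eq:struct}.

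For the last claim, work on $\mathcal E$ and choose $w_0\in\cB$ with $H(w_0,A,\xi)<\Phi_{\cS\cap\cB}(A,\xi)$. If $\hat w_A\notin\cB$, the segment from $w_0$ to $\hat w_A$ meets the boundary sphere at a point $w_1\in\cS\cap\cB$. Convexity gives $H(w_1,A,\xi)\le H(w_0,A,\xi)$, a contradiction. So $\hat w_A\in\cB\setminus\cS$ on $\mathcal E$. \qed

\appendix
\section{Standard tools}

\begin{lemma}\label{lem:norm}
Suppose Assumption \ref{as:dim} holds. Let $P\in\R^{m\times n}$ have independent entries with $|P_e|\le b$ and $\E P_e^2\le\sigma^2$, and let $G_0$ be an independent standard Gaussian matrix. Then
\[
\E\opn{P\circ G_0}^2\le C(n\sigma^2+b^2\log n).
\]
If $P$ is centered, the same bound holds for $\E\opn P^2$.
\end{lemma}

\begin{proof}
For deterministic $P$, Bandeira and van Handel \cite[Theorems 1.1 and 3.1]{BvH} prove
\[
\E\opn{P\circ G_0}\le C\Big(\max_i\norm{P_{i\cdot}}+\max_j\norm{P_{\cdot j}}+\max_e|P_e|\sqrt{\log n}\Big).
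\]
The Gaussian Poincar\'e inequality bounds the variance of this norm by $\max_eP_e^2$. For random $P$, Bernstein's inequality and a union bound show that the largest squared row or column norm has mean at most $C(n\sigma^2+b^2\log n)$. This proves the first claim. For centered $P$, symmetrization and Jensen's inequality give $\E\opn P^2\le C\E\opn{P\circ G_0}^2$.
\end{proof}

\begin{lemma}\label{lem:ES}
Let $\Xi$ be a square integrable function of independent random elements, bounded below. Let $\Xi^{(i)}$ be its value after the $i$th element is resampled, and let $\E'$ integrate over the new element. If $\sum_i\E'(\Xi^{(i)}-\Xi)_+^2\le V$ almost surely, for a constant $V$, then
\[
\Var\Xi\le V,\qquad\log\E e^{-\lambda(\Xi-\E\Xi)}\le\lambda^2V\quad(\lambda>0).
\]
\end{lemma}

These are the Efron--Stein inequality and its exponential version \cite[Theorem 2]{BLM03}, applied to $-\Xi$.

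\end{document}
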